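\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}{Problem}
\newtheorem*{mproblem}{Main Problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\FC}{\mathfrak C}
\newcommand{\CO}{\mathcal O}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bk}{\mathbf k}
\newcommand{\Ht}{\operatorname{ht}}

\title[Polycyclic and affine subgroups of Brin--Thompson groups]{Polycyclic and affine subgroups\\ of Brin--Thompson groups}
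\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which solvable groups embed in the Brin--Thompson groups $nV$, and we show that not all polycyclic groups do. If $\alpha,\beta$ are multiplicatively independent algebraic numbers, then the group generated by
\[
z\mapsto z+1,\qquad z\mapsto\alpha z,\qquad z\mapsto\beta z
\]
does not embed in $nV$ for any $n$. This covers polycyclic groups of the form $\Z^3\rtimes\Z^2$, as well as $\Z[1/6]\rtimes\Z^2$. The proof is ergodic-theoretic and uses planar sets with many small projections. In the opposite direction, we embed every lattice in Sol in $6V$. We also determine which finitely generated affine groups of the rational line, and which affine groups of totally real number rings, embed in some $nV$. We close with several open problems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

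\subsection{Motivation: solvable subgroups of Brin--Thompson groups}

Thompson's group $V$ and its higher-dimensional relatives, introduced by Brin \cite{Br04}, are among the basic examples of finitely presented infinite simple groups \cite{Br10,HM12}. They can be viewed as groups of reversible machines working on finitely many stacks, which makes their subgroups of interest in both group theory and symbolic dynamics. Let $\FC:=\{0,1\}^\N$.

\begin{definition}[Brin--Thompson groups]
A \emph{prefix replacement} is a map
\[
(u_1y_1,\ldots,u_ny_n)\mapsto(v_1y_1,\ldots,v_ny_n),\qquad y_1,\ldots,y_n\in\FC,
\]
where $u_i,v_i$ are fixed finite words. The group $nV$ consists of the homeomorphisms of $\FC^n$ that agree with a prefix replacement near every point. We have $1V=V$.
\end{definition}

Many groups are known to embed in $nV$ once $n\geq2$. Belk, Bleak, and Matucci \cite{BBM20} embedded every right-angled Artin group, and hence every virtually special group, in some $nV$, and Salo \cite{Sa21} showed that $n=2$ suffices. Kojima and Sheng \cite{KS26} found copies of $\Q$ in $2V$. Fournier-Facio, Sauer, and Schesler \cite{FSS26} proved that $nV$ has property (T) for large $n$, so this property does not prevent a group from embedding.

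For solvable groups, the classical obstruction is distortion. Cyclic subgroups of $V$ are undistorted \cite{B13}, which keeps lattices in Sol and many affine groups out of $V$. This obstruction disappears in higher dimensions.

\begin{theorem}[Callard--Salo \cite{CS24}]\label{T: CS}
For $n\geq2$, the group $nV$ has an element $g$ of infinite order such that the word length of $g^N$ is $O(\log^4N)$.
\end{theorem}

The other general restrictions that we know of say little about solvable groups. Finitely generated subgroups of $nV$ have word problem in coNP \cite{Bi20}, but linear groups over $\Q$ have word problem in logarithmic space \cite{LZ77}. Matte Bon \cite{MB18} used asymptotic dimension to show that $(n+1)V$ does not embed in $nV$, but a bound on dimension cannot exclude a polycyclic group from all the $nV$ at once. This leaves the following question, to which Theorem~\ref{T: CS} naturally points (the wording is ours).

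\begin{mproblem}
Does every polycyclic group embed in some $nV$? Does every finitely generated group of affine maps of $\Q$?
\end{mproblem}

We answer both questions in the negative, and we locate the exact boundary in two natural families.

\subsection{Two independent dilations}

For nonzero complex numbers $\alpha,\beta$, let $G(\alpha,\beta)$ be the group generated by $z\mapsto z+1$, $z\mapsto\alpha z$, and $z\mapsto\beta z$. The numbers $\alpha,\beta$ are \emph{multiplicatively independent} if $\alpha^i\beta^j\neq1$ for all nonzero $(i,j)\in\Z^2$. In that case $G(\alpha,\beta)=\Z[\alpha^{\pm1},\beta^{\pm1}]\rtimes\Z^2$. Our main result is the following.

\begin{theorem}\label{T: main}
Let $\alpha,\beta$ be multiplicatively independent algebraic numbers, and let $n\in\N$. Every homomorphism $G(\alpha,\beta)\to nV$ sends the translation $z\mapsto z+1$ to an element of finite order.
\end{theorem}

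\begin{corollary}\label{C: main}
There is a torsion-free polycyclic group $\Z^3\rtimes\Z^2$ that embeds in no $nV$. The group $G(2,3)=\Z[1/6]\rtimes\Z^2$ embeds in no $nV$ either.
\end{corollary}

For the first claim, take $\alpha=2\cos(2\pi/7)$ and $\beta=\alpha+1$. Both are units, since $\alpha$ is a root of $X^3+X^2-2X-1$. They are multiplicatively independent because $\alpha,\beta>1$, whereas the conjugate $\alpha'=2\cos(6\pi/7)$ satisfies $|\alpha'|>1>|\alpha'+1|$. As far as we know, these are the first solvable linear groups shown to lie outside all Brin--Thompson groups.

Algebraicity cannot be dropped from Theorem~\ref{T: main}. For algebraically independent $\alpha,\beta$ we have $G(\alpha,\beta)=\Z\wr\Z^2$. This group embeds in $2V$: let $\Z^2$ act coordinatewise so that some clopen set has pairwise disjoint translates, and add an element of infinite order supported on that set.

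\subsection{One dilation}

Neither of the two dilations in Theorem~\ref{T: main} can be omitted, as the next two results show.

\begin{theorem}\label{T: Sol}
Suppose that $A\in\mathrm{GL}_2(\Z)$ has no eigenvalue of modulus $1$. Then $\Z^2\rtimes_A\Z$ embeds in $6V$, and so does every group containing it with finite index. In particular, every lattice in Sol embeds in $6V$.
\end{theorem}

\begin{theorem}\label{T: rational}
Let $q>p\geq1$ be coprime integers. The group $\Z[1/pq]\rtimes\Z$ generated by $z\mapsto z+1$ and $z\mapsto qz/p$ embeds in $4V$.
\end{theorem}

All these groups have exponentially distorted cyclic subgroups. Hence they do not embed in $V$, and they are not covered by the results on virtually special groups quoted above.

\subsection{Two classification results}

Combining the preceding theorems gives complete answers for two families.

\begin{theorem}\label{T: classification}
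\begin{enumerate}
\item Let $G$ be a finitely generated group of affine maps of $\Q$ that contains a nontrivial translation. Then $G$ embeds in some $nV$ if and only if its group of slopes has rank at most $1$. In that case it embeds in $4V$.
\item Let $\CO$ be the ring of integers of a totally real number field of degree $d$. Then $\CO\rtimes\CO^\times$ embeds in some $nV$ if and only if $d\leq2$. In that case it embeds in $6V$.
\end{enumerate}
\end{theorem}

The groups omitted in (1) are finitely generated abelian, so they embed in $V$. We do not obtain a classification of all polycyclic subgroups of the groups $nV$; see Section~\ref{S: open}.

\subsection{Notation and elementary facts}\label{SS: notation}

We write $|Z|$ for the cardinality of a finite set $Z$. The floor of a vector is taken coordinatewise.

\subsubsection*{Stacks}
If $g\in nV$ agrees near $x$ with the prefix replacement $(u_i)\mapsto(v_i)$, we set $c_i(g,x):=|v_i|-|u_i|$. This does not depend on the choice of the replacement. The function $c(g,\cdot):=(c_1(g,\cdot),\ldots,c_n(g,\cdot))$ is locally constant, and
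\begin{equation}\label{E: cocycle}
c(gg',x)=c(g,g'x)+c(g',x).
\end{equation}
A \emph{state} is a pair $\bx=(x,h)\in\FC^n\times\Z^n$, and $nV$ acts on states by $g\bx:=(gx,h+c(g,x))$. We regard $x_i$ as a bottomless stack of \emph{height} $h_i(\bx):=h_i$, whose letters occupy the \emph{levels} $h_i,h_i-1,h_i-2,\ldots$ in this order. Note that $g$ fixes $(x,0)$ if and only if $g$ is the identity near $x$.

An element has \emph{range at most $r$} if it is given by prefix replacements whose words have length at most $r$. Such an element reads only the top $r$ entries of each stack, changes each height by at most $r$, and preserves the entries of stack $i$ at levels $\ell\leq h_i-r$. A product of $k$ such elements preserves the entries at levels $\ell\leq h_i-kr$.

\subsubsection*{Charts}
An \emph{$n$-block} is a disjoint union of finitely many copies of $\FC^n$. A map between clopen subsets of $n$-blocks is \emph{tame} if near each point it is a prefix replacement from one copy to another. A \emph{complete prefix code} is a finite set of binary words whose cylinders partition $\FC$; we allow the code consisting of the empty word. Such codes identify every nonempty $n$-block tamely with $\FC^n$, so the tame homeomorphisms of the block form a copy of $nV$.

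\begin{lemma}[cf. \cite{BBM20}]\label{L: finite index}
If a finite-index subgroup $H$ of $G$ embeds in $nV$, then so does $G$.
\end{lemma}
\begin{proof}
The induced action of $G$ on the $n$-block $G\times_H\FC^n$ is faithful and tame.
\end{proof}

An \emph{$n$-chart} of a compact metric space $Y$ is a continuous surjection $\pi$ from an $n$-block onto $Y$ such that the points $\xi$ with $\pi^{-1}(\pi(\xi))=\{\xi\}$ are dense. These points then form a dense $G_\delta$ set, and the fibers of $\pi$ are nowhere dense. Products and finite disjoint unions of charts are charts. By Baire's theorem, so is the composition of a chart with a continuous surjection under which all but countably many points are alone in their fibers.

Two charts $\pi,\pi'$ are \emph{equivalent} if $\pi'=\pi\circ F$ for a tame homeomorphism $F$. By density, the identity is the only continuous map $F$ with $\pi\circ F=\pi$. In particular, an equivalence between two charts is unique.

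\begin{lemma}\label{L: chart}
Let $G$ act faithfully on $Y$ by homeomorphisms, and let $\pi$ be an $n$-chart of $Y$. If $g\circ\pi$ is equivalent to $\pi$ for all $g$ in a generating set, then $G$ embeds in $nV$.
\end{lemma}
\begin{proof}
Every $g\in G$ satisfies $g\circ\pi=\pi\circ F_g$ for a unique tame homeomorphism $F_g$. The map $g\mapsto F_g$ is a homomorphism by uniqueness, and it is injective because $\pi$ is onto.
\end{proof}

\section{Plan of the paper, difficulties, and new ideas}

Theorem~\ref{T: main} rests on three ingredients:
\begin{enumerate}
\item a \emph{law of large numbers for the heights of the stacks}, proved in Section~\ref{S: drift};
\item a \emph{bound on the number of states reachable by local modifications}, proved in Section~\ref{S: counting};
\item an \emph{independence property of widely spaced translations}, proved in Appendix~\ref{A: heights}.
\end{enumerate}
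Theorems~\ref{T: Sol} and~\ref{T: rational} come from a single construction, given in Section~\ref{S: carry}. Everything is assembled in Section~\ref{S: proofs}.

\subsection{The obstruction}
Suppose that $G(\alpha,\beta)$ acts through $nV$. The dilations move a state around a copy of $\Z^2$, and for a typical state the height of stack $i$ is close to a linear form $\lambda_i$ on this plane. A deep entry of stack $i$ is never touched as we move along a level line of $\lambda_i$. We can therefore picture the entry as a wire running along that line.

At any site of the plane we can apply one of $3^D$ translations of word length $O(D)$. If we do so at each point of a well-spaced set $Z$, we reach $3^{|Z|D}$ different states. On the other hand, only $O(D\sum_i|\lambda_i(Z)|)$ wires pass near $Z$, and we can choose $Z$ so that all the sets $\lambda_i(Z)$ are much smaller than $Z$. Such sets are familiar from the arithmetic Kakeya problem \cite{KT99}. Here a generalized arithmetic progression suffices.

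The main difficulty is that a modification may also change wires that pass far from it. We show that those wires receive almost no new information, by crossing them at a place where every other wire being read is still in its original condition. Counting the information that passes through a cut is a classical way to prove lower bounds for on-line Turing machines \cite{CA69,He66}. Unlike in that setting, our machine is not required to compute any prescribed output.

\subsection{The embeddings}
In a suitable numeration system, a dilation is a shift and a translation is an addition with carry. A carry can travel arbitrarily far, so it is not a prefix replacement. That a reversible machine can nevertheless count by bounded moves is known from the machine of Cassaigne, Ollinger, and Torres-Avil\'es \cite{COT17}, which underlies Theorem~\ref{T: CS}. We need a counter on which the shift is a bounded move as well. To build one, we move long runs of carrying digits to two auxiliary stacks. We choose between the two so that the digits just below a run can be changed without touching the stack that holds the run.

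\section{Drift of the stacks}\label{S: drift}

In this section, $G=M\rtimes\Z^2$ for a countable abelian group $M$. We write $a^m$ and $t^v$ for the elements of $G$ corresponding to $m\in M$ and $v\in\Z^2$, and we define $\theta^v$ by $t^va^mt^{-v}=a^{\theta^vm}$. We fix a homomorphism $G\to nV$, which we suppress from the notation, and an ergodic $G$-invariant probability measure $\mu$ on $\FC^n$. By \eqref{E: cocycle}, the maps
\[
\lambda_i(v):=\int c_i(t^v,x)\,d\mu(x)
\]
are additive, and we extend them to linear forms on $\R^2$.

The measure $\mu$ need not be ergodic for $\Z^2$. The next lemma, which is close in spirit to Shalom's results on reduced cohomology \cite{Sh04}, says that the drift is constant all the same.

\begin{lemma}\label{L: drift}
For each $i$, we have
\[
\frac1R\max_{v\in\Z^2\cap[-R,R]^2}|c_i(t^v,\cdot)-\lambda_i(v)|\to0
\]
in probability as $R\to\infty$.
\end{lemma}

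\begin{proof}
Write $c(g):=c_i(g,\cdot)$ and $\partial_gF:=F\circ g-F$. By \eqref{E: cocycle},
\begin{equation}\label{E: symmetric}
\partial_gc(g')=\partial_{g'}c(g)\qquad\text{whenever }gg'=g'g.
\end{equation}
Fix $v$ and put $t:=t^v$. By the mean ergodic theorem, $c(t^k)/k$ converges in $L^2(\mu)$ to a function $\phi$ with integral $\lambda_i(v)$. By \eqref{E: symmetric}, $\phi$ is $\Z^2$-invariant.

We claim that $\phi$ is also invariant under each $g=a^m$. Put $g_k:=t^kgt^{-k}$; these elements commute with one another. Applying \eqref{E: cocycle} to $t^kg=g_kt^k$ gives
\[
\partial_gc(t^k)=c(g_k)\circ t^k-c(g).
\]
Since $t^kg_{-k}=gt^k$, we deduce from \eqref{E: symmetric} that
\[
\partial_{g_{-k}}\partial_gc(t^k)=(\partial_{g_k}c(g))\circ t^k-\partial_{g_{-k}}c(g).
\]
The right-hand side is bounded by $4\|c(g)\|_\infty$. Dividing by $k$, we obtain $\|\partial_{g_{-k}}\partial_g\phi\|_2\to0$.

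Let $\psi:=\partial_g^*\partial_g\phi=2\phi-\phi\circ g-\phi\circ g^{-1}$. As $g$ and $g_{-k}$ commute and $\phi$ is $t$-invariant,
\[
\|\partial_{g_{-k}}\partial_g\phi\|_2^2=\langle\partial_{g_{-k}}^*\partial_{g_{-k}}\phi,\psi\rangle=\langle\psi\circ t^k,\psi\rangle.
\]
These correlations tend to $0$, so the mean ergodic theorem shows that $\psi$ is orthogonal to all $t$-invariant functions. In particular, $\|\partial_g\phi\|_2^2=\langle\psi,\phi\rangle=0$, which proves the claim. By ergodicity, $\phi=\lambda_i(v)$.

To pass to the maximum, fix $N\in\N$ and let $k:=\lceil R/N\rceil$. Every $v\in[-R,R]^2$ is within $k$ in each coordinate of a point $kw$ with $w\in\Z^2\cap[-N,N]^2$. At these finitely many points, the error is $o(R)$ in probability. The map $v\mapsto c_i(t^v,x)$ is Lipschitz uniformly in $x$, so the error elsewhere is larger by at most $O(k)$. Since $N$ is arbitrary, the lemma follows.
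\end{proof}

We also need to know that random translations have no drift. Fix $u\in\Z^2$ and $m_0\in M$. For $e\in\{-1,0,1\}^D$, let
\[
m(e):=\sum_{s=0}^{D-1}e_s\theta^{-su}m_0.
\]
With $t:=t^u$ and $a:=a^{m_0}$, we have
\begin{equation}\label{E: word}
a^{m(e)}=t^{-D}w_D,\qquad\text{where }w_D:=ta^{e_{D-1}}\cdots ta^{e_1}\,ta^{e_0}.
\end{equation}

\begin{lemma}\label{L: random}
If $e$ is uniformly distributed and $x$ is independent of $e$ with law $\mu$, then $c_i(a^{m(e)},x)/D\to0$ in probability as $D\to\infty$.
\end{lemma}

\begin{proof}
Consider the measure-preserving map $(e,x)\mapsto((e_{s+1})_{s\geq0},ta^{e_0}x)$, where $e$ is now an infinite sequence of independent uniform digits. By \eqref{E: cocycle}, $c_i(w_D,x)/D$ is an ergodic average of $F(e,x):=c_i(ta^{e_0},x)$. It therefore converges in $L^2$ to an invariant function $F^*$.

We identify $F^*$ as in Kakutani's random ergodic theorem \cite{Ka51}. Its mean $\bar F(x)$ over $e$ satisfies $\bar F=\frac13\sum_{|j|\leq1}\bar F\circ ta^j$. By strict convexity of the $L^2$ norm, $\bar F$ is invariant under $t$ and $a$. Hence
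\[
\E(F^*\mid x,e_0,\ldots,e_{D-1})=\bar F(w_Dx)=\bar F(x)
\]
for all $D$, and so $F^*=\bar F$. It follows that $F^*=\E(F\mid\CJ)$, where $\CJ$ is the $\sigma$-algebra of $\langle a,t\rangle$-invariant subsets of $\FC^n$.

The map $g\mapsto\E(c_i(g,\cdot)\mid\CJ)$ is a homomorphism on $\langle a,t\rangle$, and $e_0$ has mean $0$. Thus
\[
F^*=\E(c_i(t,\cdot)\mid\CJ)=\E(c_i(t^k,\cdot)/k\mid\CJ)
\]
for every $k$, and Lemma~\ref{L: drift} gives $F^*=\lambda_i(u)$. Finally,
\[
c_i(a^{m(e)},x)=c_i(w_D,x)-c_i(t^D,a^{m(e)}x).
\]
The point $a^{m(e)}x$ has law $\mu$, so both terms on the right are $D\lambda_i(u)+o(D)$ in probability.
\end{proof}

\section{Counting states reached by local modifications}\label{S: counting}

This section is deterministic. We fix a homomorphism $v\mapsto t^v$ from $\Z^2$ to $nV$, linear forms $\lambda_1,\ldots,\lambda_n$ on $\R^2$, and a number $\rho_0>0$. Given parameters $L,D\in\N$ and $0<\eta<1$, we write
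\[
\CQ:=\Z^2\cap[-LD,LD]^2\qquad\text{and}\qquad E:=\eta D.
\]

\begin{definition}[Flat states and local modifications]
A state $\by$ is \emph{flat} if $|h_i(t^v\by)-\lambda_i(v)|\leq E$ for all $i$ and all $v\in\CQ$. A state $\by'$ is a \emph{modification of $\by$ at $z\in\R^2$} if there is $v\in\CQ$ with $|v-Dz|\leq\sqrt D$ such that, for each $i$, the $i$-th stacks of $t^v\by$ and $t^v\by'$ have the same entries at all levels $\ell\leq h_i(t^v\by)-\rho_0D$.
\end{definition}

\begin{proposition}\label{P: counting}
There is a constant $C_0$, depending only on $\lambda_1,\ldots,\lambda_n$ and $\rho_0$, with the following property. For all $z_1,\ldots,z_N\in\R^2$ such that $Z:=\{z_1,\ldots,z_N\}$ contains $0$, there are $L$ and $C_1$ for which the following holds for every $0<\eta<1$ and all sufficiently large $D$.

Fix a state $\by_0$. Consider all sequences $\by_0,\ldots,\by_N$ of flat states in which $\by_j$ is a modification of $\by_{j-1}$ at $z_j$. Then the number of possible values of $\by_N$ is at most
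\[
2^{C_0D\sum_i|\lambda_i(Z)|+C_1\eta D}.
\]
\end{proposition}

It is essential that $C_0$ does not depend on $Z$. Throughout the proof, $r$ is a bound for the ranges of the four elements $t^v$ with $|v|=1$. We take $D$ so large that $E\geq r+1$ and $E\geq2\|\lambda_i\|$ for all $i$.

\subsection{Wires}
We say that level $\ell$ of stack $i$ is \emph{buried at} $v\in\CQ$ if $\ell\leq\lambda_i(v)-2E$. For a flat state $\by$, this implies $\ell\leq h_i(t^v\by)-r$, so the entry of $t^v\by$ at this level survives any unit step from $v$. From every such $v$ we can walk inside $\CQ$, without decreasing $\lambda_i$, to a fixed corner of $\CQ$ that maximizes $\lambda_i$. Hence the entry is the same for all $v$ at which the level is buried.

We denote this entry by $W_i(\by,\ell)$ and call it a \emph{wire} of $\by$. If the level is buried nowhere, we set $W_i(\by,\ell):=0$.

\begin{lemma}[Low wires survive a modification]\label{L: survive}
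Let $\rho_1:=\rho_0+3$, and let $D$ be large. If $\by,\by'$ are flat and $\by'$ is a modification of $\by$ at $z$, then
\[
W_i(\by',\ell)=W_i(\by,\ell)\qquad\text{for all }\ell\leq D(\lambda_i(z)-\rho_1).
\]
\end{lemma}

\begin{proof}
Let $v$ be as in the definition of a modification. For large $D$, we have $\ell\leq\lambda_i(v)-(\rho_0+2)D$. Thus $\ell$ is buried at $v$, and $\ell\leq h_i(t^v\by)-\rho_0D$.
\end{proof}

Let $p,p'\in[-L+1,L-1]^2$. The \emph{input wires} of the directed segment from $p$ to $p'$ are the $W_i(\by,\ell)$ with
\[
\lambda_i(p')<\lambda_i(p)\quad\text{and}\quad\ell/D\in[\lambda_i(p'),\lambda_i(p)].
\]
Its \emph{output wires} are the input wires of the reversed segment.

\begin{lemma}[Inputs determine outputs]\label{L: transport}
Among flat states with prescribed input wires, the family of output wires takes at most $2^{O_n(E)}$ values.
\end{lemma}

\begin{proof}
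Fix a path of unit steps in $\CQ$ that stays within distance $2$ of the segment $[Dp,Dp']$. We choose it to start at a point $v$ within $2$ of $Dp$ and to end at a point $v'$ within $2$ of $Dp'$. Put
\[
\ell_i:=D\min(\lambda_i(p),\lambda_i(p')).
\]
Along the path, stack $i$ has height at least $\ell_i-2E$, so only its levels above $\ell_i-3E$ are ever read. By the \emph{upper part} of a state we mean its heights together with its entries at these levels. The upper part of $t^v\by$ then determines that of $t^{v'}\by$.

The height $h_i(t^v\by)$ has $O(E)$ possible values, each at most $D\lambda_i(p)+2E$. The levels in $[\ell_i,D\lambda_i(p)-3E]$ are buried at $v$, and the entries there are input wires. This leaves $O(E)$ unknown entries in each stack. So there are $2^{O_n(E)}$ possible upper parts of $t^v\by$, and hence of $t^{v'}\by$. The latter contains all output wires with $\ell\leq D\lambda_i(p')-3E$, since their levels are buried at $v'$. Only $O_n(E)$ output wires remain.
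\end{proof}

\subsection{Proof of Proposition~\ref{P: counting}}
Call a stack $i$ \emph{active} if $\lambda_i\neq0$. Group the active stacks into classes with proportional forms. For each class, choose a form $\nu$ such that $\lambda_i=\kappa_i\nu$ for all $i$ in the class. Choose $\rho>0$ with $\rho|\kappa_i|\geq\rho_1$ for all active $i$. None of these choices involves $Z$.

For each class, let $B_\nu:=\nu(Z)+[-\rho,\rho]$. A \emph{gap} of the class is the closure of a bounded component of $\R\setminus B_\nu$. The \emph{position} of a wire $W_i(\cdot,\ell)$ of an active stack is $\ell/(\kappa_iD)$. We call such a wire
\begin{itemize}
\item \emph{deep} if $\ell/D\leq\min\lambda_i(Z)-\rho|\kappa_i|$;
\item \emph{near} if its position lies in $B_\nu$;
\item a \emph{gap wire} if its position lies in a gap.
\end{itemize}
A wire of an inactive stack is \emph{deep} if $\ell\leq-\rho_1D$, and \emph{near} if $-\rho_1D<\ell\leq0$. Since $0\in Z$, every wire with $\ell\leq0$ is of at least one of these three kinds.

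\smallskip
\emph{Deep wires.} By Lemma~\ref{L: survive}, all the states $\by_j$ have the same deep wires as $\by_0$.

\smallskip
\emph{Near wires.} An active stack has at most $|\lambda_i(Z)|(2\rho|\kappa_i|D+1)$ near wires, and an inactive one has at most $\rho_1D+1$. The total is at most $C_0D\sum_i|\lambda_i(Z)|$, with $C_0$ as in the statement.

\smallskip
\emph{Gap wires.} Let $I$ be a gap of the class of $\nu$. Let $W^+(\by)$ and $W^-(\by)$ be the families of wires of this class with position in $I$ and with $\kappa_i>0$ and $\kappa_i<0$, respectively. We claim that, for flat states with known deep wires, each of these families determines the other up to $2^{O_n(E)}$ possibilities.

Choose $w\neq0$ and $w'$ in $\R^2$ with $\nu(w)=0$ and $\nu(w')=1$. Let $s,s'$ be the endpoints of $I$, in either order, and consider the segment from
\[
p:=sw'+Sw\qquad\text{to}\qquad p':=s'w'+2Sw,
\]
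where $S$ is large in terms of $Z$ and the forms. An active stack $i$ outside the class has $\lambda_i(w)\neq0$. If $\lambda_i(w)>0$, then $\lambda_i(p')>\lambda_i(p)$, and the stack contributes no input wires. If $\lambda_i(w)<0$, then $\lambda_i(p)$ is so negative that all the input wires it contributes are deep. Within the class, the inputs are $W^-$ and the outputs are $W^+$ when $s<s'$, and the other way round when $s>s'$. We choose $L$ so that $[-L+1,L-1]^2$ contains the finitely many segments arising in this way. The claim now follows from Lemma~\ref{L: transport}.

Next, consider the step from $\by_{j-1}$ to $\by_j$. As $I$ is a gap, either $\nu(z_j)\geq\max I+\rho$ or $\nu(z_j)\leq\min I-\rho$. Lemma~\ref{L: survive} gives $W^+(\by_j)=W^+(\by_{j-1})$ in the first case and $W^-(\by_j)=W^-(\by_{j-1})$ in the second. By the claim, the pair $W^\pm(\by_{j-1})$ leaves only $2^{O_n(E)}$ possibilities for the pair $W^\pm(\by_j)$. If $J$ is the total number of gaps, the gap wires of $\by_N$ therefore take at most $2^{O_n(JNE)}$ values.

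\smallskip
Finally, the levels $\ell\leq-2E$ are buried at $0$, and the heights of $\by_N$ lie in $[-E,E]$. So the wires with $\ell\leq0$ determine $\by_N$ up to $2^{O_n(E)}$ possibilities. Multiplying these counts proves the proposition. \qed

\section{Carrying with three stacks}\label{S: carry}

We now turn to embeddings. Fix a finite, strongly connected directed graph, with loops and multiple edges allowed. Let $X_v$ be the space of infinite paths starting at a vertex $v$.

\begin{definition}[Carry maps]\label{D: carry}
Let $T,T'$ be disjoint nonempty sets of loops at vertices $o,o'$, respectively, and let $\tau\colon T\to T'$ be a bijection. Let $b\in\N$. Let $\varphi$ be a bijection, preserving terminal vertices, from the paths of length $b$ that start at $o$ with an edge outside $T$ to those that start at $o'$ with an edge outside $T'$. The associated \emph{carry map} is the homeomorphism $f\colon X_o\to X_{o'}$ determined by
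\[
f(ex)=\tau(e)f(x)\quad(e\in T),\qquad f(wx)=\varphi(w)x\quad(w\text{ in the domain of }\varphi).
\]
\end{definition}

The inverse of a carry map is a carry map, with $T$ and $T'$ exchanged.

\begin{proposition}\label{P: carry}
Given a carry map $f$, there are charts $\pi_{v,j}\colon\FC^3\to X_v$, indexed by vertices $v$ and $j\in\Z/2b\Z$, with the following properties.
\begin{enumerate}
\item The chart $\pi_{v,j}$ is equivalent to the disjoint union of the maps $\xi\mapsto e\,\pi_{v_e,j+1}(\xi)$, where $e$ runs over the edges leaving $v$ and $v_e$ is the terminal vertex of $e$.
\item The chart $f\circ\pi_{o,j}$ is equivalent to $\pi_{o',j}$.
\end{enumerate}
\end{proposition}

\subsection{Bricks and skeletons}
A path \emph{at phase $j$} has its edges indexed as $x_j,x_{j+1},\ldots$. Everything below depends only on $j$ modulo $2b$. A \emph{run} is a maximal interval of positions whose edges all lie in $T$ or all lie in $T'$. For now, suppose that all runs are finite.

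Let $i$ be a position in a run, and let $i^*$ be the first position after that run. We say that \emph{a brick starts at $i$} if $b$ divides $i$ and
\[
2bk<i^*-i\leq2bk+b\qquad\text{for some integer }k\geq1.
\]
The brick is the word $x_i\cdots x_{i+2b-1}$. Its \emph{color} is $1$ or $2$ according to whether $i/b$ is odd or even. Whether a brick starts at $i$ does not depend on the edges before $i$.

A run without bricks has length less than $3b$. Any other run consists of fewer than $2b$ edges, followed by a series of adjacent bricks of one color, followed by between $1$ and $b$ edges.

The \emph{skeleton} of the path is obtained by replacing each series of bricks by a single symbol, $[T]$ or $[T']$. We regard this symbol as a loop of length $0$ modulo $2b$. Each run thereby becomes a \emph{stretch} of at most $3b$ symbols. Replacing every symbol $[T]$ or $[T']$ by any nonempty series of words from $T^{2b}$ or $(T')^{2b}$, respectively, gives a path with the same skeleton.

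A path in these symbols is a skeleton precisely when each of its stretches, together with its starting position modulo $2b$, belongs to a certain finite list. Define the \emph{type} of a finite prefix of a skeleton to consist of its terminal vertex, its final position modulo $2b$, and the part of a stretch with which it ends, if any. There are finitely many types, and the set of continuations of a prefix depends only on its type. By strong connectivity, every prefix has more than one continuation, and some continuation contains infinitely many symbols $[T]$ of each color.

\subsection{The charts}
Number the three stacks $0,1,2$. For each type, choose a complete prefix code for the symbols that can come next. Choose also a complete prefix code for $T^{2b}$, and use the same code for $(T')^{2b}$ by means of $\tau$.

We define $\pi_{v,j}(\xi)$ by decoding. Read a skeleton from stack $0$, one symbol at a time. On meeting a symbol $[T]$ or $[T']$ of color $c$, read from stack $c$ the code of a brick, followed by one bit that says whether another brick follows. Repeat until that bit says to stop, and then return to stack $0$. If it never says to stop, the path ends in an infinite run.

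This defines a continuous map whose image contains all paths without infinite runs. These paths are dense, so the map is onto. Suppose that decoding $\xi$ consumes all three stacks entirely. Then $\pi_{v,j}(\xi)$ has no infinite run, and its skeleton and bricks determine $\xi$.

Such points $\xi$ are dense. Indeed, prescribe finite prefixes of the stacks, and choose the other bits as the decoder requests them, always choosing to stop a series of bricks. Since every prefix of a skeleton has more than one continuation, the prescribed part of stack $0$ is eventually used up. From then on, follow a skeleton with infinitely many symbols $[T]$ of each color. Thus $\pi_{v,j}$ is a chart.

\subsection{Proof of Proposition~\ref{P: carry}}
In both parts we construct tame maps in the two directions that intertwine the charts. By continuity, it is enough to check the intertwining at points that decode to paths without infinite runs. The two maps are then mutually inverse, by the remark preceding Lemma~\ref{L: chart}.

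\smallskip
(1) Compare a path $x$ at phase $j+1$ with the path $ex$ at phase $j$. They have the same bricks, except that one may start at $j$ in $ex$. Whether this happens is determined by $e$ and the first $3b+1$ symbols of the skeleton of $x$.

If no brick starts at $j$, the skeleton gains the initial symbol $e$. Otherwise, the new brick consists of $e$ and the first $2b-1$ symbols of the skeleton of $x$. It either joins the series that follows it or forms a new series. Accordingly, its code and one bit are pushed on the stack of its color.

In all cases, the skeleton changes only in a prefix of bounded length. One symbol after the initial stretch of $x$, the types agree again, so the remaining codewords are unchanged. Hence prepending $e$ is a tame operation. Reading this description backwards shows that deleting the first edge is tame too. This proves (1). We record one more feature of the construction:
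\begin{itemize}
\item[$(*)$] prepending or deleting the edge at position $j$ neither reads nor changes stack $c\in\{1,2\}$, unless a brick of color $c$ starts at $j$.
\end{itemize}

\smallskip
(2) If $x$ does not begin with a $T$-run containing a brick, then $f$ changes fewer than $4b$ initial edges. It is therefore realized by a bounded number of the operations in (1). If $x$ does begin with such a run, we delete the fewer than $2b$ edges before the first brick, and we prepend their images under $\tau$ at the end. These cases are distinguished by a bounded prefix of stack $0$.

It remains to treat a skeleton beginning with $[T]$, say of color $c$. Write $x=sx'$, where $s$ is the first series of bricks. Then $x'$ is at phase $j$ and begins with a $T$-run of length between $1$ and $b$. We have $f(x)=\tau(s)f(x')$, and $f(x')$ begins with a $T'$-run of the same length. Hence $\tau(s)$ is the first series of bricks of $f(x)$.

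We can pass from $x$ to $f(x)$ in three steps.
\begin{itemize}
\item[(a)] Remove the code of $s$ from stack $c$, and remove $[T]$ from the skeleton.
\item[(b)] Replace $x'$ by $f(x')$, using the operations in (1) at positions $j,\ldots,j+2b-1$.
\item[(c)] Prepend $[T']$ to the skeleton, and push the code of $\tau(s)$ on stack $c$.
\end{itemize}
The changes to the skeleton in (a) and (c) are bounded prefix replacements on stack $0$, as before. Among the positions in (b), a brick of color $c$ could start only at $j$, and none starts there in $x'$ or in $f(x')$. By $(*)$, step (b) does not involve stack $c$. Moreover, $s$ and $\tau(s)$ have the same code. The composite therefore leaves stack $c$ alone and is tame on the other two stacks. The same argument applies to $f^{-1}$. \qed

\section{Proofs of the main results}\label{S: proofs}

\subsection{Proof of Theorem~\ref{T: main}}
Suppose that the image of $z\mapsto z+1$ has infinite order. Replace $\alpha,\beta$ by powers $\alpha^k,\beta^k$ generating a field of least possible degree. Then $F:=\Q(\alpha,\beta)$ equals $\Q(\alpha^l,\beta^l)$ for every $l\in\N$. We use the notation of Section~\ref{S: drift} with
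\[
M=\Z[\alpha^{\pm1},\beta^{\pm1}],\qquad\theta^{(i,j)}=\alpha^i\beta^j,\qquad m_0=1.
\]

\emph{Step 1: an invariant measure with trivial stabilizers.}
For $x\in\FC^n$, let $U(x)\subseteq F$ be the $\Q$-span of the subgroup $\{m\in M\colon a^m\text{ fixes }(x,0)\}$. Then
\[
U(a^mx)=U(x)\qquad\text{and}\qquad U(t^vx)=\theta^vU(x).
\]
The set $\{x\colon U(x)=F\}$ is open, and near each of its points some positive power of $a=a^1$ is the identity. If this set were all of $\FC^n$, compactness would give $a$ finite order. So its complement is a nonempty closed invariant set. As $G(\alpha,\beta)$ is amenable, the complement carries an ergodic invariant probability measure $\mu$.

The map $U$ is Borel and takes countably many values, so almost every value has a finite $\Z^2$-orbit. Such a value is stable under multiplication by $\alpha^l$ and $\beta^l$ for some $l$, and hence under multiplication by $F$. Being a proper subspace, it is $0$. Thus for $\mu$-almost every $x$, the states $a^m(x,0)$ with $m\in M$ are pairwise distinct.

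\smallskip
\emph{Step 2: the sites.}
Let $\lambda_1,\ldots,\lambda_n$ be the forms associated with $\mu$, and let $u$ be given by Lemma~\ref{L: independence}. By \eqref{E: word}, there is $\rho_0$ such that, for all $D$ and $e\in\{-1,0,1\}^D$, the element $a^{m(e)}$ preserves the entries of stack $i$ at levels $\ell\leq h_i-\rho_0D$. Let $C_0$ be the constant of Proposition~\ref{P: counting}, and fix an integer $K>nC_0$.

By Lemma~\ref{L: independence}, we can choose nonzero vectors $v_i\in\ker\lambda_i$ for which the conclusion of that lemma holds. For $\bk\in\{0,\ldots,K-1\}^n$, put
\[
z(\bk):=\sum_{i=1}^nk_iv_i,\qquad z_D(\bk):=\sum_{i=1}^nk_i\lfloor Dv_i\rfloor=Dz(\bk)+O(1).
\]
List the indices as $\bk_1,\ldots,\bk_N$, where $N=K^n$. Let $z_j:=z(\bk_j)$ and $Z:=\{z_1,\ldots,z_N\}$. Since $\lambda_i(z(\bk))$ does not depend on $k_i$,
\begin{equation}\label{E: projections}
C_0\sum_i|\lambda_i(Z)|\leq nC_0K^{n-1}<N.
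\end{equation}
Let $L,C_1$ be given by Proposition~\ref{P: counting}, and fix $0<\eta<1$ with $C_1\eta\leq N/2$. All parameters except $D$ are now fixed.

\smallskip
\emph{Step 3: random modifications.}
Choose $x$ with law $\mu$ and $e^1,\ldots,e^N\in\{-1,0,1\}^D$ uniformly, all independently. With $w_j:=z_D(\bk_j)$, define
\[
\by_0:=(x,0),\qquad\by_j:=t^{-w_j}a^{m(e^j)}t^{w_j}\by_{j-1}.
\]
We may take $L$ large enough that $Z\subseteq[-L+1,L-1]^2$. Then $\by_j$ is a modification of $\by_{j-1}$ at $z_j$ for large $D$.

We claim that all the $\by_j$ are flat with probability tending to $1$ as $D\to\infty$. The point of $\FC^n$ underlying $\by_j$ has law $\mu$. By Lemma~\ref{L: drift},
\begin{equation}\label{E: flat}
h_i(t^v\by_j)=h_i(\by_j)+\lambda_i(v)+o(D)
\end{equation}
in probability, uniformly in $v\in\CQ$. The point underlying $t^{w_j}\by_{j-1}$ has law $\mu$ and is independent of $e^j$, so Lemma~\ref{L: random} gives
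\[
h_i(t^{w_j}\by_j)=h_i(t^{w_j}\by_{j-1})+o(D)
\]
in probability. Together with \eqref{E: flat} and $h_i(\by_0)=0$, this yields $h_i(\by_j)=o(D)$ by induction on $j$. Substituting back into \eqref{E: flat} proves the claim.

\smallskip
\emph{Step 4: comparing the counts.}
For large $D$, Fubini's theorem provides a point $x$ as in Step 1 such that all the $\by_j$ are flat for at least half of the $3^{ND}$ choices of $(e^1,\ldots,e^N)$. We have
\[
\by_N=a^m(x,0)\qquad\text{with}\qquad m=\sum_{j=1}^N\sum_{s=0}^{D-1}e^j_s\,\theta^{-w_j-su}.
\]
By Lemma~\ref{L: independence} and Step 1, different choices give different states $\by_N$. Proposition~\ref{P: counting} and \eqref{E: projections} now imply
\[
\tfrac12\,3^{ND}\leq2^{3ND/2}.
\]
Since $3>2^{3/2}$, this is false for large $D$. \qed

\subsection{Proof of Theorem~\ref{T: rational}}
By Lemma~\ref{L: finite index}, we may replace $q/p$ by a power and assume that $q>2p$. We use expansions in base $q/p$, as in \cite{AFS08}. Take the graph with one vertex and the loops $0,\ldots,q-1$. Let $f$ be the carry map with $b=1$ and
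\[
T=\{q-p,\ldots,q-1\},\quad T'=\{0,\ldots,p-1\},\quad\tau(d)=d+p-q,\quad\varphi(d)=d+p.
\]
On $Y:=\{0,\ldots,q-1\}^\Z$, let $a$ act by $f$ on the nonnegative coordinates and fix the others. Let $t$ be the shift $(tx)_i:=x_{i-1}$.

The number $p$ is a unit in $\Z_q:=\varprojlim\Z/q^k\Z$. Hence $x\mapsto\sum_ix_i(q/p)^i$ is a bijection onto $\Z_q[1/q]$ from the dense invariant set of sequences that vanish far to the left. It turns $t$ into multiplication by $q/p$. It turns $a$ into addition of $p$, because $d+p=(d+p-q)+p\cdot(q/p)$. Thus $\langle a,t\rangle$ is isomorphic to the group in the theorem.

Extend the action to $Y\times\Z/2\Z$ by letting $a$ fix the last coordinate and $t$ decrease it by $1$. Define a $4$-chart of $Y\times\{j\}$ by using the chart of phase $j$ from Proposition~\ref{P: carry} for $(x_0,x_1,\ldots)$, and a complete prefix code for the digits $x_{-1},x_{-2},\ldots$ on a fourth stack. The map $t$ moves one digit from the fourth stack to the front of the path, so it preserves the equivalence class of the resulting chart by part (1) of the proposition. The map $a$ does so by part (2). Lemma~\ref{L: chart} completes the proof. \qed

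\subsection{Proof of Theorem~\ref{T: Sol}}
Let $\omega>1$ be an eigenvalue of $A^2$, so that $k:=\omega+\omega^{-1}$ is an integer and $k\geq3$. Put $\CO:=\Z[\omega]$. The $\CO$-module $\Z^2$ contains a copy of $\CO$ with finite index. By Lemma~\ref{L: finite index}, it suffices to embed $\CO\rtimes\langle\omega^4\rangle$ in $6V$.

We let this group act on a torus by homoclinic translations and a hyperbolic automorphism, as in the theory of arithmetic codings \cite{SV98}. The charts come from subdivisions of intervals, similar to those used by Cleary \cite{Cl95}.

\smallskip
\emph{Step 1: a substitution.}
Take three letters $B,P,Q$ with lengths $|B|=1$ and $|P|=|Q|=2-\omega^{-1}$, and set
\[
\sigma(B)=PB^{k-2},\qquad\sigma(P)=PB^{k-2}QB^{k-3},\qquad\sigma(Q)=QB^{k-3}PB^{k-2}.
\]
The total length of $\sigma(v)$ is $\omega|v|$ for each letter $v$, and
\begin{equation}\label{E: swap}
\sigma(BQ)=\sigma(PB).
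\end{equation}
A \emph{tile} of letter $v$ and level $j\in\Z$ is a closed interval of length $\omega^{-j}|v|$. The word $\sigma(v)$ subdivides it, from left to right, into tiles of level $j+1$.

Form the graph on $\{B,P,Q\}$ with one edge from $v$ for each letter of $\sigma(v)$, leading to that letter. It is strongly connected. Intersecting nested tiles gives continuous surjections $\psi_v\colon X_v\to[0,|v|]$, under which all but countably many paths are alone in their fibers.

Let $T$ consist of the first edge at $P$, and let $T'$ consist of the first edge at $Q$. Both are loops. The remaining parts of $\sigma(P)$ and $\sigma(Q)$ are
\[
B^{k-3}(BQ)B^{k-3}\qquad\text{and}\qquad B^{k-3}(PB)B^{k-3}.
\]
By \eqref{E: swap}, they coincide after one more subdivision. Matching equal tiles gives a bijection $\varphi$ as in Definition~\ref{D: carry}, with $b=2$. The resulting carry map $f\colon X_P\to X_Q$ satisfies $\psi_Q\circ f=\psi_P$. Let $\pi_{v,j}$, for $j\in\Z/4\Z$, be the charts given by Proposition~\ref{P: carry}.

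\smallskip
\emph{Step 2: intervals.}
Let $I$ be a closed interval whose length $\gamma>0$ lies in $\CO$. In the basis $1,\,2-\omega^{-1}$ of $\CO$, multiplication by $\omega$ has the positive matrix
\[
\begin{pmatrix}k-2&2k-5\\1&2\end{pmatrix}.
\]
By the Perron--Frobenius theorem, $\omega^j\gamma$ has positive coordinates for large $j$. So $I$ can be cut into finitely many tiles. Any such tiling, with levels allowed to vary, defines a $3$-chart of $I$: on a tile of letter $v$ and level $j$, use $\psi_v\circ\pi_{v,j}$, rescaled and translated.

All these charts of $I$ are equivalent. Indeed, Proposition~\ref{P: carry}(1) allows us to subdivide a tile, and Proposition~\ref{P: carry}(2) allows us to exchange the letters $P$ and $Q$ on a tile. With \eqref{E: swap}, these moves let us transpose any two adjacent tiles of the same level. Given two tilings, subdivide both to a single common level. Since $|B|$ and $|P|$ are linearly independent over $\Q$, the tilings then have the same number of tiles of each length. They are therefore related by the moves above.

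\smallskip
\emph{Step 3: the torus.}
Let $m\mapsto\bar m$ be the conjugation of $\CO$, and let
\[
Y:=\R^2/\{(m,\bar m)\colon m\in\CO\}.
\]
The maps $(x,y)\mapsto(x+m,y)$ and $(x,y)\mapsto(\omega^4x,\omega^{-4}y)$ define an action of $\CO\rtimes\langle\omega^4\rangle$ on this torus. It is faithful because $(m,0)$ lies in the lattice only for $m=0$.

By a \emph{rectangle} we mean a product of two closed intervals with endpoints in $\CO$. The ring $\CO$ is dense in $\R$, and the lattice lies in $\CO^2$. So $Y$ can be cut into finitely many embedded rectangles with disjoint interiors. On each of them, take the product of two charts from Step 2. The preimages of the boundaries are nowhere dense, so this gives a $6$-chart of $Y$.

By Step 2, cutting a rectangle into a grid of smaller rectangles does not change the equivalence class of its chart. Every decomposition of a rectangle into rectangles can be refined to a grid, and any two decompositions of $Y$ have a common refinement. Hence all the charts of $Y$ obtained in this way are equivalent. The group sends rectangles to rectangles and tiles to tiles, and it changes levels by multiples of $4$. It therefore permutes these charts, and Lemma~\ref{L: chart} applies. \qed

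\subsection{Proof of Theorem~\ref{T: classification}}
(1) If the slopes have rank $0$, then $G$ is virtually cyclic, and it embeds in $V$ by Lemma~\ref{L: finite index}. If they have rank $1$, pass to a finite-index subgroup whose slopes are generated by some $q/p>1$. Its translations form a nonzero finitely generated $\Z[1/pq]$-submodule of $\Q$, which is cyclic. So this subgroup is isomorphic to the group in Theorem~\ref{T: rational}, and $G$ embeds in $4V$.

Now suppose that $G$ has multiplicatively independent slopes $\alpha,\beta$. Let $M\subseteq\Q$ be its group of translations. After an affine change of coordinates, $1\in M$ and $G$ contains $z\mapsto\alpha z$. Take $g\in G$ of the form $g(z)=\beta z+c$. Its commutator with $z\mapsto\alpha z$ shows that $c\in M':=(\alpha-1)^{-1}M$.

The group $M'/M\cong M/(\alpha-1)M$ is finite, because $M$ is a subgroup of $\Q$ and $(\alpha-1)M$ contains a nonzero integer multiple of $M$. The map $g$ permutes $M'/M$, so $g^l(0)\in M$ for some $l\geq1$. Thus $G$ contains $z\mapsto\beta^lz$, and hence it contains $G(\alpha,\beta^l)$. By Theorem~\ref{T: main}, it embeds in no $nV$.

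\smallskip
(2) By Dirichlet's theorem, $\CO^\times$ has rank $d-1$. For $d=1$ the group is virtually cyclic, and for $d=2$ it is covered by Theorem~\ref{T: Sol}. For $d\geq3$ it contains $G(\alpha,\beta)$ for two multiplicatively independent units, and Theorem~\ref{T: main} applies. \qed

\section{Open questions}\label{S: open}

\subsection{Polycyclic groups}
Theorem~\ref{T: main} needs two commuting dilations, while Theorem~\ref{T: Sol} needs the stable and unstable directions to be lines. The first case between the two is the following.

\begin{problem}
For which $A\in\mathrm{GL}_d(\Z)$ does $\Z^d\rtimes_A\Z$ embed in some $nV$? What happens when the characteristic polynomial of $A$ is the minimal polynomial of a Salem number?
\end{problem}

We have made no attempt to minimize the number of stacks.

\begin{problem}
What is the least $n$ for which $nV$ contains a lattice in Sol?
\end{problem}

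\subsection{Beyond free orbits}
Step 1 in the proof of Theorem~\ref{T: main} turns faithfulness into freeness, and it uses that the translations form a torsion-free group of finite rank. The example of $\Z\wr\Z^2$ shows that some such hypothesis is needed. Two groups in which this step is unavailable seem to be good tests.

\begin{problem}
Does $\mathbb F_2[X^{\pm1},(1+X)^{-1}]\rtimes\Z^2$ embed in some $nV$? Does the group of piecewise linear homeomorphisms of $[0,1]$ with slopes in $\langle2,3\rangle$ and finitely many breakpoints, all in $\Z[1/6]$?
\end{problem}

The group $\Z[1/6]\rtimes\Z$ in Theorem~\ref{T: rational}, with $q/p=3/2$, is a quotient of the Baumslag--Solitar group $\mathrm{BS}(2,3)$. Neither of our methods decides the question for the group itself.

\begin{problem}
Does $\mathrm{BS}(2,3)$ embed in some $nV$?
\end{problem}

\appendix

\section{Independence of widely spaced translations}\label{A: heights}

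Let $\Ht$ denote the absolute logarithmic Weil height. We use three standard facts; see \cite[Chapter 3]{Wa00}.

\begin{itemize}
\item[(H1)] For a nonzero integer polynomial $P$ and algebraic numbers $\gamma_l$,
\[
\Ht(P(\gamma_0,\ldots,\gamma_i))\leq\log\|P\|_1+\sum_l(\deg_{X_l}P)\Ht(\gamma_l),
\]
where $\|P\|_1$ is the sum of the absolute values of the coefficients.
\item[(H2)] If $\sum_kb_k\gamma^k=0$, where the algebraic numbers $b_k$ are not all zero, then
\[
\Ht(\gamma)\leq\log2+\Ht(b_0:b_1:\cdots)\leq\log2+\sum_k\Ht(b_k).
\]
This follows by applying Cauchy's bound for roots at every place.
\item[(H3)] If $\alpha,\beta$ are multiplicatively independent algebraic numbers and $\theta^{(i,j)}=\alpha^i\beta^j$, then $v\mapsto\Ht(\theta^v)$ extends to a norm $\|\cdot\|$ on $\R^2$. Indeed, by the product formula it is a finite sum of absolute values of linear forms. By Northcott's theorem, its sublevel sets in $\Z^2$ are finite, so it vanishes on no line.
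\end{itemize}

\begin{lemma}\label{L: independence}
Let $\alpha,\beta$ be as in (H3). There is $u\in\Z^2$ with the following property. For every $K\in\N$ and all nonzero subspaces $U_1,\ldots,U_n$ of $\R^2$, there are nonzero vectors $v_i\in U_i$ such that, for all large $D$, the numbers
\[
\sum_{\bk\in\{0,\ldots,K-1\}^n}\ \sum_{s=0}^{D-1}e_{\bk,s}\,\theta^{-su-\sum_ik_i\lfloor Dv_i\rfloor},\qquad e_{\bk,s}\in\{-1,0,1\},
\]
are pairwise distinct.
\end{lemma}

\begin{proof}
Choose $u$ with $\|u\|>\log4$. Then choose $v_i\in U_i$ successively so that
\begin{equation}\label{E: lacunary}
\|v_i\|>K\Bigl(\|u\|+K\sum_{l<i}\|v_l\|\Bigr).
\end{equation}
Put $\gamma_0:=\theta^{-u}$ and $\gamma_i:=\theta^{-\lfloor Dv_i\rfloor}$ for $i\geq1$, so that $\Ht(\gamma_i)=D\|v_i\|+O(1)$. Call an integer polynomial \emph{small} if its coefficients lie in $[-2,2]$, its degree in $X_0$ is less than $D$, and its degree in each other variable is less than $K$.

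Suppose that two of the sums coincide. Then there is a least $i$ such that a nonzero small polynomial in $X_0,\ldots,X_i$ vanishes at $(\gamma_0,\ldots,\gamma_i)$. If $i=0$, then (H2) gives $\|u\|\leq\log4$, which is false. So $i\geq1$, and $\sum_{k<K}b_k\gamma_i^k=0$, where the $b_k$ are values of small polynomials at $(\gamma_0,\ldots,\gamma_{i-1})$. By the minimality of $i$, they are not all zero. Now (H1) and (H2) give
\[
D\|v_i\|\leq KD\Bigl(\|u\|+K\sum_{l<i}\|v_l\|\Bigr)+O(\log D).
\]
For large $D$, this contradicts \eqref{E: lacunary}.
\end{proof}

\end{document}
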